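# Leptogenesis with a femtobarn same-sign muon collider signal in the vanilla scotogenic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large muon Yukawa coupling makes the vanilla scotogenic model visible at a same-sign muon collider through $\mu^+\mu^+\to\eta^+\eta^+$. The same amplitude erases lepton asymmetries, and we estimate that it does so at a recently proposed point with $M_1=1.4$ TeV. We show that the signal and the baryon asymmetry can coexist if electron number is almost conserved. Two strongly coupled right-handed neutrinos contain one combination that is sterile at high temperature, and its production generates a protected electron asymmetry. For masses of $(0.7,\,2.2,\,7.0)$ TeV, a muon coupling of $0.33$ and zero initial abundance, an analytic solution of the kinetic equations gives up to $Y_B\simeq1.6\times10^{-10}$, nearly twice the observed value. The same-sign cross section is $2.0$ fb at $\sqrt s=2$ TeV. The scenario requires normal ordering with $m_{\beta\beta}\simeq0$ and reheating above about $10^8$ GeV.

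## 1 Introduction

Dark matter (DM), neutrino masses and the baryon asymmetry $Y_B\simeq8.7\times10^{-11}$ all call for physics beyond the Standard Model. The vanilla scotogenic model (VSM) [1] addresses them with an inert doublet $\eta$ and three right-handed neutrinos (RHNs).

With scalar DM and non-degenerate RHNs, Hugle, Platscher and Schmitz found that leptogenesis needs $M_1\gtrsim10$ TeV [2]. Racker included the Boltzmann suppression of washout by the $\eta$ mass [3,4]. He reached $M_1=1.3$ TeV for an assumed thermal $N_1$ abundance, and $2.5$ TeV for zero initial abundance. His points with the largest couplings have $m_\eta\ge1.6$ TeV. Lighter RHNs have been discussed with degenerate masses [5], fermionic DM [6] or an extended model [7].

Mondal, Pradhan, Sarkar, Bhattacherjee and Bhattacharya [8] recently proposed leptogenesis at $M_1=1.4$ TeV with large couplings of $N_{2,3}$, and studied $\mu^+\mu^+\to\eta^+\eta^+$ at 6 and 10 TeV. Observable lepton number violation, however, usually implies strong washout [9]. We find that this applies to their 1.4 TeV point.

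Here we construct a region that survives the washout. It keeps the muon coupling of the collider benchmarks of Ref. [8] and halves all three RHN masses of its 1.4 TeV point. It needs no initial RHN population, and it brings the signal within reach of a 2 TeV machine.

Several ingredients are known from the type-I seesaw:

- leptogenesis from oscillations [10], including non-degenerate masses above the weak scale [11];
- protection of a single flavour from washout [12];
- a feebly coupled combination within a quasi-degenerate pair [13];
- enhancement at a thermal level crossing [14].

Our contribution is to make these work with a widely split pair whose lepton number violation is large enough to observe, and to obtain the yield in closed form.

Section 2 defines the model, and Sec. 3 treats the constraints. DM and leptogenesis follow in Sec. 4, and the collider signal in Sec. 5. We conclude in Sec. 6.

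## 2 Vanilla scotogenic model

The fields $\eta$ and $N_j$ are odd under a $\mathcal Z_2$ symmetry, and

$$
\mathcal L\supset-h_{\alpha j}\bar L_\alpha\tilde\eta N_j-\tfrac12M_j\overline{N_j^c}N_j-\tfrac12\lambda_5(\eta^\dagger H)^2+\text{h.c.}\tag{1}
$$

For small $\lambda_5$ the one-loop neutrino mass is, up to conventional phases [1],

$$
m_{\alpha\beta}=\sum_jh_{\alpha j}h_{\beta j}\ell_j,\qquad
\ell_j=\frac{\lambda_5v^2}{32\pi^2}\hat\ell_j,\qquad
\hat\ell_j=\frac{r_j-1-\ln r_j}{M_j(1-r_j)^2},\tag{2}
$$

with $r_j=m_\eta^2/M_j^2$ and $v=246$ GeV. Throughout we take

$$
m_\eta=0.58\text{ TeV},\qquad M_j=(0.7,\,2.2,\,7.0)\text{ TeV},\tag{3}
$$

so that $\hat\ell_j=(0.911,\,0.911,\,0.578)\text{ TeV}^{-1}$.

## 3 Model constraints

### 3.1 Neutrino masses and mixings

Protecting electron number will require $|h_{ej}|\sim10^{-7}$, which makes $m_{ee}$ negligible. We therefore impose $m_{ee}=0$.

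We use the normal-ordering values [15] adopted in Ref. [8]: $(\theta_{12},\theta_{23},\theta_{13})=(33.68^\circ,48.5^\circ,8.52^\circ)$, $\Delta m^2_{21}=7.49\times10^{-5}\text{ eV}^2$ and $\Delta m^2_{31}=2.513\times10^{-3}\text{ eV}^2$. We set $\delta_{\rm CP}=180^\circ$, close to the best fit of $177^\circ$.

The signed eigenvalues $(2.357,-8.970,50.185)$ meV then give $m_{ee}=0$ and $m_{e\tau}/m_{e\mu}=0.123\equiv\tan\alpha$. Define the flavours $u=\mu\cos\alpha+\tau\sin\alpha$ and $w=\tau\cos\alpha-\mu\sin\alpha$. After a sign change of $L_e$,

$$
m_{ee}=m_{ew}=0,\qquad(m_{eu},m_{uu},m_{uw},m_{ww})=(9.12,\,30.8,\,25.7,\,12.7)\text{ meV}.\tag{4}
$$

The flavour $u$ is 98.5% muon.

For a complex parameter $\xi$, let $\varsigma=(1-\xi)/(1+\xi)$ and

$$
\mathbf p=\big(1-\xi^2,\,2\xi,\,i(1+\xi^2)\big),\qquad
\mathbf q=\frac{(0,1,-i)}{(1+\xi)^2},\qquad
\mathbf o=(1,-\varsigma,i\varsigma).
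$$

In the bilinear product, $\mathbf p\cdot\mathbf q=\mathbf o\cdot\mathbf o=1$ and all other products vanish. Hence the choice

$$
h_{ej}\sqrt{\ell_j}=\frac{m_{eu}}{\Omega}q_j,\quad
h_{uj}\sqrt{\ell_j}=\Omega p_j+\frac{m_{uu}}{2\Omega}q_j,\quad
h_{wj}\sqrt{\ell_j}=\sqrt{m_{ww}}\,o_j+\frac{m_{uw}}{\Omega}q_j\tag{5}
$$

reproduces Eq. (4) exactly for any $\Omega$ and $\xi$.

We trade $\Omega$ and $\lambda_5$ for $h_u=\Omega/\sqrt{\ell_1}$ and $h_e=m_{eu}/(\Omega\sqrt{\ell_2})$. The size of the third row is then fixed:

$$
h_w^2\equiv\frac{m_{ww}}{\ell_2}=1.40\,h_uh_e.\tag{6}
$$

Our benchmark is

$$
h_u=0.33,\qquad h_e=2.0\times10^{-7},\qquad|\xi|=0.018.\tag{7}
$$

It gives $\lambda_5=7.9\times10^{-4}$ and $h_w^2=9.2\times10^{-8}$. The rows of $h$ are

$$
\mathbf h_e\simeq(0,\,2.0,\,-2.5i)\times10^{-7},\quad
\mathbf h_u\simeq(0.33,\,0.66\,\xi,\,0.41i),\quad
\mathbf h_w\simeq(3.0,\,-3.0,\,3.8i)\times10^{-4}.
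$$

The contributions of $N_1$ and $N_3$ to $m_{uu}$ cancel to $2\times10^{-6}$. This tuning is comparable to that of the Casas–Ibarra angle $z_{23}=7i$ in Ref. [8]. As there, higher-loop corrections must be absorbed into the tuned parameters.

### 3.2 Lepton flavour violation

The radiative branching ratios are [16]

$$
{\rm BR}(l_\alpha\to l_\beta\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_\eta^4}\Big|\sum_jh_{\alpha j}h^*_{\beta j}G(1/r_j)\Big|^2\,{\rm BR}(l_\alpha\to l_\beta\nu\bar\nu),
$$

where $G(y)=(1-6y+3y^2+2y^3-6y^2\ln y)/[6(1-y)^4]$. They give ${\rm BR}(\mu\to e\gamma)<10^{-24}$ and ${\rm BR}(\tau\to\mu\gamma)\simeq10^{-12}$, both far below current limits. The amplitudes for $\mu\to3e$ and $\mu$–$e$ conversion carry the same small factor $h_e$.

### 3.3 Washout by lepton number violation

Below the RHN masses, $\Delta L=2$ scattering is governed by $\kappa_{\alpha\beta}=\sum_jh_{\alpha j}h_{\beta j}/M_j$. Since $\ell_j$ is not proportional to $1/M_j$, a cancellation in Eq. (2) does not cancel $\kappa$.

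The squared amplitude for $\eta^\dagger\eta^\dagger\to L_\alpha L_\beta$, summed over isospin, is $12|\kappa_{\alpha\beta}|^2s$. With Boltzmann statistics and $a=m_\eta/T$, the reaction density for $\alpha\neq\beta$ is

$$
\frac{3|\kappa_{\alpha\beta}|^2T^6}{32\pi^5}\,a^4\big[K_1^2(a)+K_2^2(a)\big].
$$

This channel and its conjugate alone erase $\Delta_e=B/3-L_e$ at the rate

$$
\Gamma_e=\frac{9c}{8\pi^5}\,T^3a^4\big[K_1^2+K_2^2\big]\sum_{\beta\ne e}|\kappa_{e\beta}|^2,\tag{8}
$$

where $c=0.357$ is the spectator factor of Appendix C.

The Yukawa matrix printed in Ref. [8] for $M_1=1.4$ TeV has $|\kappa_{e\mu}|\simeq|\kappa_{e\tau}|\simeq7\times10^{-6}\text{ GeV}^{-1}$. At sphaleron freeze-out, $T=132$ GeV, Eq. (8) gives $\Gamma_e\simeq8\times10^5H$, where $H$ is the Hubble rate. The other flavours are erased faster.

At that point $N_1$ tracks equilibrium, with $|dY_{N_1}/d\ln T|\simeq2\times10^{-5}$. Even a CP asymmetry of $10^{-2}$ then leaves $Y_B\sim10^{-13}$. By this estimate we do not reproduce the asymmetry reported there.

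At our benchmark the muon and tau flavours are also erased, but $|\kappa_{e\mu}|\simeq1.5\times10^{-11}\text{ GeV}^{-1}$. Contact washout of $\Delta_e$ is therefore negligible. The remaining on-shell washout is computed below.

## 4 Model phenomenology

### 4.1 Dark matter

Reference [8] finds the observed relic density, compatible with direct detection, at $m_\eta\simeq580$ GeV for neutral splittings of 0.01 and 0.1 GeV. We adopt this inert sector. Our splitting, $\lambda_5v^2/2m_\eta=0.04$ GeV, lies between those values.

Coannihilation with $N_1$ is negligible because $M_1-m_\eta$ is about five times the freeze-out temperature. The channel $\eta\eta\to LL$ adds

$$
\langle\sigma v\rangle=\frac{3}{32\pi}\Big|\sum_j\frac{h_{uj}^2M_j}{M_j^2+m_\eta^2}\Big|^2=1.6\times10^{-27}\text{ cm}^3/\text{s}.
$$

This is 7% of the thermal value. A shift of a few percent in $m_\eta$ compensates for it, with no appreciable effect on what follows.

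### 4.2 Leptogenesis

**Kinetic equations.** Let $x=k/T$, $f=1/(e^x+1)$ and $\tau=M_0/T$. Here $H=T^2/M_0$, with $M_0=6.83\times10^{17}$ GeV for $g_*=116$. For $T\gg M_j$, the RHN density matrix, normalized to $f$, obeys [10,17,18]

$$
\frac{d\rho}{d\tau}=-i[\mathcal H,\rho]-\tfrac12\{\Gamma,\rho-1\},\tag{9}
$$

$$
\mathcal H=\frac1{2x}\Big(\frac{M^2}{T^2}+\frac{h^\dagger h}{4}\Big),\qquad
\Gamma=\gamma_+h^\dagger h+\gamma_-\frac{Mh^Th^*M}{T^2}.
$$

The opposite helicity $\bar\rho$ obeys the same equation with $h\to h^*$. Both start from zero. The electron asymmetry follows from

$$
\frac{dY_{\Delta_e}}{d\tau}=-\frac{45}{4\pi^4g_*}\int dx\,x^2f\,\gamma_+\big(h\rho h^\dagger-h^*\bar\rho h^T\big)_{ee}.\tag{10}
$$

For the helicity-conserving and helicity-flipping rates we use (Appendix B)

$$
\gamma_+=\frac{\gamma_0}{x},\quad\gamma_0=0.0153,\qquad\gamma_-=\frac{0.04}{x^3}.\tag{11}
$$

Chemical potentials are negligible at this stage, since $\gamma_+h_e^2\tau\sim10^{-5}$. The tau Yukawa coupling damps $e$–$w$ lepton coherences, leaving corrections of order $h_w^2/y_\tau^2\sim10^{-3}$. The large coupling only rotates the electron state by an angle of order $h_e/h_u$.

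**The sterile combination.** The rows $\mathbf h_u$ and $\mathbf h_w$ define three orthogonal RHN states. One couples with strength of order $h_u$ and is always in equilibrium. Its large thermal mass decouples it from the oscillations. A second state $\chi\simeq N_2$ couples with strength $h_w$. The third,

$$
S\simeq\frac{\sqrt{\ell_1}\,N_1+i\sqrt{\ell_3}\,N_3}{\sqrt{\ell_1+\ell_3}},
$$

is annihilated by both rows. Thus $S$ stays empty at early times, although $N_1$ and $N_3$ each have large couplings.

Appendix A gives the projection of Eq. (9) onto $\chi$ and $S$:

$$
\mathcal H_{\chi\chi}-\mathcal H_{SS}=\frac1{2x}\Big(\frac{h_w^2}{4}-\frac D{T^2}\Big),\qquad
\mathcal H_{S\chi}=\frac{\theta De^{i\varphi}}{2xT^2},\tag{12}
$$

$$
\Gamma_\chi=\gamma_+h_w^2,\qquad\Gamma_S=\gamma_-\frac{M_f^2}{T^2}.
$$

At the benchmark, $D=14.5\text{ TeV}^2$ and $M_f^2=3.95\text{ TeV}^2$. For imaginary $\xi$ one has $\theta=0.065$ and $|\sin\varphi|\simeq1$. The electron couplings of the two states are real at leading order, with $e_\chi=h_e$ and $e_S=0.78\,h_e$.

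**A sum rule for the source.** After rephasing $\chi$, the equations for $\rho$ and $\bar\rho$ coincide. We can therefore write $\rho_{\chi S}=e^{-i\varphi}z$ and $\bar\rho_{\chi S}=e^{i\varphi}z$, with equal diagonal elements. It follows that

$$
\big(h\rho h^\dagger-h^*\bar\rho h^T\big)_{ee}=4e_\chi e_S\sin\varphi\;{\rm Im}\,z,
$$

$$
\frac{d\rho_{SS}}{d\tau}=2|\mathcal H_{S\chi}|\,{\rm Im}\,z+\Gamma_S(1-\rho_{SS}).
$$

Eliminating ${\rm Im}\,z$ gives an identity that is exact in the two-state system:

$$
Y_{\Delta_e}=-\frac{45\,e_\chi e_S\sin\varphi}{2\pi^4g_*}\int dx\,x^2f\gamma_+\int\frac{d\tau}{|\mathcal H_{S\chi}|}\Big[\frac{d\rho_{SS}}{d\tau}-\Gamma_S(1-\rho_{SS})\Big].\tag{13}
$$

The bracket is the rate at which oscillations fill $S$.

**Filling the sterile state.** By Eq. (12), the two levels cross at the same temperature for every momentum:

$$
T_*=\frac{2\sqrt D}{h_w}=2.5\times10^7\text{ GeV},\qquad h_w^2\tau_*=2.5\times10^3.
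$$

By then $\chi$ is in equilibrium, since $\Gamma_\chi\tau_*=38/x$. Hence $1-\rho=\psi\psi^\dagger$, where $\psi$ starts along $S$ and evolves with $\mathcal H-i\Gamma/2$.

Before the crossing, helicity flips reduce $|\psi_S|^2$ by the factor $e^{-W/x^3}$, where

$$
W=\frac{0.04\,M_f^2M_0}{3T_*^3}=2.3.
$$

The crossing is narrow. Its fractional duration is $(4x/h_w^2\tau_*)^{1/2}\simeq0.07$ at $x=3$, and damping gives it a fractional half-width $2\gamma_0\simeq0.03$. We can therefore linearize Eq. (12) around $\tau_*$.

For a linear crossing with a decaying level, the survival probability is $\exp(-2\pi|\mathcal H_{S\chi}|^2/|\text{slope}|)$, independently of the decay rate [19]. Here $|\mathcal H_{S\chi}|=\theta h_w^2/8x$, and the slope of $\mathcal H_{\chi\chi}-\mathcal H_{SS}$ has modulus $h_w^2/4x\tau_*$. The converted fraction is thus $1-e^{-P/x}$, with

$$
P=\frac\pi8\,\theta^2h_w^2\tau_*=4.1.
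$$

Equation (13) becomes

$$
|Y_{\Delta_e}|=\frac{180\,\gamma_0}{\pi^4g_*}\,\frac{e_\chi e_S|\sin\varphi|}{\theta h_w^2}\,I,\qquad
I=\int_0^\infty dx\,x^2f\,\big(1-e^{-P/x}\big)\,e^{-W/x^3}.\tag{14}
$$

At $x=1,\dots,8$ the integrand equals $0.027$, $0.312$, $0.292$, $0.178$, $0.092$, $0.044$, $0.020$ and $0.009$. Including the tail, $I\simeq0.98$, and

$$
|Y_{\Delta_e}|=(2.44\times10^{-4})(5.24\times10^{-6})(0.98)=1.25\times10^{-9}.
$$

**Survival of the asymmetry.** At $T\sim M_j$, processes with an on-shell $N_j$ partly erase $\Delta_e$. We add the inverse-decay rate to the relativistic scattering rate $\bar\gamma_W=0.010$. With $z_j=M_j/T$, their reaction density is

$$
\mathcal R_e=\sum_j|h_{ej}|^2\frac{T^4}{\pi^2}\Big[\bar\gamma_W\,z_j^2K_2(z_j)+\frac{(1-r_j)^2}{8\pi}\,z_j^3K_1(z_j)\Big].
$$

The washout rate is $6c\,\mathcal R_e/T^3$. Using $\int z^2K_2\,dz=\int z^3K_1\,dz=3\pi/2$, the surviving fraction is $e^{-A}$, with

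$$
A=\frac{9c}{\pi}\sum_j\frac{M_0|h_{ej}|^2}{M_j}\Big[\bar\gamma_W+\frac{(1-r_j)^2}{8\pi}\Big]=0.565+0.310\simeq0.88.\tag{15}
$$

The two terms come from $N_2$ and $N_3$. The light state does not contribute because $h_{e1}=0$.

With the muon and tau violating reactions in equilibrium, $Y_B=(84/277)\,Y_{\Delta_e}$ (Appendix C). Our main result is therefore

$$
\boxed{\,|Y_B|=\frac{84}{277}\,e^{-A}\,|Y_{\Delta_e}|\simeq1.6\times10^{-10}\,|\sin\varphi|\,}\tag{16}
$$

Complex conjugation of $h$ reverses the sign of $Y_B$ and leaves Eq. (4) unchanged. By Eq. (A.1), $\varphi$ can be varied at fixed $\theta$. The observed asymmetry corresponds to $|\sin\varphi|\simeq0.55$.

**Accuracy.** Equation (16) is a leading-order analytic result, and we have not solved Eq. (9) numerically. The main corrections are the following.

- The narrow-crossing approximation has an expected error of about 10%.
- Running to $T_*$ lowers $h_e$ and $h_w$ by about 5%, and hence $Y_B$ by about 7%.
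- Broken-phase corrections lower the sphaleron conversion by up to about 8%.

Taking all three downwards leaves $1.2\times10^{-10}$. Separately, tripling $\gamma_-$ gives $1.2\times10^{-10}$, and increasing the washout by half gives $1.0\times10^{-10}$. Each of these exceeds the observed value.

## 5 Future muon colliders

The process $\mu^+\mu^+\to\eta^+\eta^+$ proceeds by $t$- and $u$-channel RHN exchange. For the one contributing helicity configuration,

$$
|\mathcal M|^2=s\,\Big|\sum_jh_{\mu j}^2F_j\Big|^2,\qquad
F_j=\frac{M_j}{M_j^2-t}+\frac{M_j}{M_j^2-u}.
$$

The $N_2$ term is of order $\xi^2$, and Eq. (5) fixes $h_{\mu3}^2=-(\ell_1/\ell_3)h_{\mu1}^2$. Averaging over helicities and including the factor $1/2$ for identical scalars gives

$$
\sigma=\frac{\beta\,h_u^4\cos^4\alpha}{128\pi}\Big\langle\Big(F_1-\frac{\ell_1}{\ell_3}F_3\Big)^2\Big\rangle,\qquad\beta=\sqrt{1-4m_\eta^2/s}.\tag{17}
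$$

The destructive interference required by neutrino masses is thus included.

To evaluate the angular average, define $B_j=M_j^2-m_\eta^2+s/2$, $C=s\beta/2$ and $\Lambda_j=\ln[(B_j+C)/(B_j-C)]$. Then

$$
\langle F_j\rangle=\frac{M_j\Lambda_j}{C},\qquad
\langle F_j^2\rangle=\frac{2M_j^2}{B_j^2-C^2}+\frac{M_j^2\Lambda_j}{B_jC},\qquad
\langle F_1F_3\rangle=2\,\frac{M_3B_3\langle F_1\rangle-M_1B_1\langle F_3\rangle}{B_3^2-B_1^2}.
$$

The average in Eq. (17) equals $0.220$, $0.060$ and $0.042\text{ TeV}^{-2}$ at $\sqrt s=2$, $6$ and $10$ TeV.

At fixed $h_e$ and $P$, Eqs. (6) and (14) give $Y_B\propto h_u^{-1/4}I$ and $W\propto h_u^{7/2}$. The signal grows as $h_u^4$, so it rises much faster than the asymmetry falls:

| $h_u$ | $W$ | $I$ | maximal $Y_B$ | $\sigma$ (2 TeV) | $\sigma$ (6 TeV) | $\sigma$ (10 TeV) |
|---|---|---|---|---|---|---|
| 0.20 | 0.4 | 1.2 | $2.2\times10^{-10}$ | 0.27 fb | 0.09 fb | 0.06 fb |
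| **0.33** | 2.3 | 0.98 | $1.6\times10^{-10}$ | **2.0 fb** | 0.66 fb | 0.46 fb |
| 0.45 | 6.8 | 0.75 | $1.1\times10^{-10}$ | 6.9 fb | 2.3 fb | 1.6 fb |

The last row is marginal, given the uncertainties above.

The benchmark produces about 2000 pairs per ab$^{-1}$ at the 2 TeV $\mu$TRISTAN design [20], where the collider benchmarks of Ref. [8] are below threshold. At 6 and 10 TeV it produces 660 and 460 pairs per ab$^{-1}$. For comparison, Ref. [8] lists at most 189 and 96 events per ab$^{-1}$ at those energies, after its track requirement.

The scalar spectrum can be as compressed as in Ref. [8], so its disappearing-track search applies. We have not studied detector efficiencies.

## 6 Summary and conclusion

The VSM with scalar DM can generate the baryon asymmetry while lepton number violation remains large enough to observe at a muon collider. This works at $M_1=0.7$ TeV with hierarchical RHNs and zero initial abundance. Earlier values for this setting were 2.5 TeV with the same initial condition and 1.3 TeV with a thermal one [4], and Ref. [8] proposed 1.4 TeV. The same-sign cross section is 2 fb at $\sqrt s=2$ TeV.

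The scenario has two costs. Neutrino masses need a cancellation at the $10^{-6}$ level, as in Ref. [8]. The asymmetry also forms at $T_*\simeq2.5\times10^7$ GeV, so the masses are low but the reheating temperature must exceed about $10^8$ GeV.

It predicts normal ordering, with $\sum m_\nu\simeq62$ meV at the benchmark. Observing neutrinoless double beta decay or $\mu\to e\gamma$ would exclude it.

## Appendix A: The two-state system

We work to first order in $\xi$ and neglect relative corrections of order $h_e/h_w\sim10^{-3}$. Let $n^2=\ell_1+\ell_3$. Since $\mathbf p\cdot\mathbf p=\mathbf p\cdot\mathbf o=0$, the rows $\mathbf h_u$ and $\mathbf h_w$ both annihilate

$$
S=\big(\sqrt{\ell_1},\,2\xi\sqrt{\ell_2},\,i\sqrt{\ell_3}\big)/n.
$$

Write $\chi=(X/\sqrt{\ell_1},\,1,\,iZ/\sqrt{\ell_3})$. The conditions $\mathbf h_u\cdot\chi=0$ and $S^\dagger\chi=0$ read

$$
\frac X{\ell_1}-\frac Z{\ell_3}=-\frac{2\xi}{\sqrt{\ell_2}},\qquad X+Z=-2\xi^*\sqrt{\ell_2}.
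$$

Inserting their solution in $S^\dagger M^2\chi=[X(M_1^2-M_2^2)+Z(M_3^2-M_2^2)]/n$ gives

$$
\theta De^{i\varphi}\equiv S^\dagger M^2\chi=\frac{2\sqrt{\ell_2}}{n}\big(\xi D'-\xi^*D\big),\tag{A.1}
$$

where

$$
D=\frac{\ell_1M_1^2+\ell_3M_3^2}{n^2}-M_2^2=14.5\text{ TeV}^2,\qquad
D'=\frac{\ell_1\ell_3(M_3^2-M_1^2)}{\ell_2n^2}=18.8\text{ TeV}^2.
$$

The remaining projections, at leading order, are

$$
|\mathbf h_w\cdot\chi|=h_w,\qquad e_\chi=h_e,\qquad e_S=\frac{h_e\sqrt{\ell_2}}n,\qquad
M_f^2=|\mathbf h_u^*\cdot MS|^2=\frac{h_u^2\ell_1(M_1+M_3)^2}{n^2}.
$$

The strongly coupled state mixes with $S$ through an angle of order $M_3^2/(h_u^2T_*^2)\sim10^{-6}$. The off-diagonal part of the flip rate is below 1% of $|\mathcal H_{S\chi}|$ at thermal momenta. Both are neglected.

## Appendix B: Rates

The thermal average of $\gamma_+$ is [17]

$$
\bar\gamma=\frac{\pi}{2304\,\zeta(3)}\Big[c_{\rm LPM}+2.52\,y_t^2+\mathcal G\,(3.17-\ln\mathcal G)\Big],\qquad\mathcal G=3g^2+g'^2,
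$$

with $c_{\rm LPM}=4.22$ at $10^4$ GeV and $2.65$ at $10^{10}$ GeV. The top term is absent for $\eta$. The remaining terms apply when the thermal mass of $\eta$ matches that of the Higgs, which holds for a quartic term of about $0.2\,(\eta^\dagger\eta)^2$.

For the source we take the smaller $c_{\rm LPM}$ and $\mathcal G=1.2$, giving $\bar\gamma=0.007$. We parametrize the momentum dependence as $1/x$, so that $\gamma_0=18\zeta(3)\bar\gamma/\pi^2$. A constant $\gamma_+$ would give a larger yield. For the washout, $\mathcal G=1.34$ and the larger $c_{\rm LPM}$ give $0.009$, which we round up to $0.010$.

Helicity flips arise from collinear decays $\eta\to LN$. The Born limit of the resummed rate [18] is

$$
\gamma_-=\frac1{8\pi x^3}\int_{y_0}^\infty dy\,y\Big[\frac1{e^y+1}+\frac1{e^{x+y}-1}\Big],
$$

where thermal masses set $y_0>0$. Putting $y_0=0$ bounds this by $[\pi^2/12+{\rm Li}_2(e^{-x})]/8\pi x^3$, which is below $0.04/x^3$ for $x\ge2$. Softer modes supply only a fifth of $I$.

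At the mean momentum, Eq. (11) gives $\gamma_-=1.3\times10^{-3}$, compared with about $10^{-3}$ used in Ref. [21]. This rate should not be momentum averaged, because its average is dominated by soft modes that contribute little to Eq. (14).

## Appendix C: Spectator processes

At TeV temperatures all Standard Model Yukawa interactions are fast. For $\lambda_5\sim10^{-3}$, so is the conversion that sets $\mu_\eta=\mu_H$.

With $n_H$ light doublets, sphalerons and hypercharge neutrality give

$$
9\mu_Q+\sum_\alpha\mu_{L_\alpha}=0,\qquad\mu_H=-\frac{12\mu_Q}{6+n_H}.
$$

The large couplings impose $\mu_{L_\mu}=\mu_{L_\tau}=-\mu_H$, so $\mu_{L_e}=-9\mu_Q+2\mu_H$. In units of $T^2/6$, the charge densities are $B=12\mu_Q$ and $\Delta_e=4\mu_Q-3\mu_{L_e}+\mu_H$.

For $n_H=1$ this gives

$$
B=\frac{84}{277}\,\Delta_e,\qquad\mu_{L_e}+\mu_\eta=-c\,\Delta_e,\qquad c=\frac{99}{277}.
$$

For $n_H=2$ the two coefficients become $0.312$ and $0.351$, so using $n_H=1$ is conservative.
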